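# Jump of the spectral dimension at exact anomalous mobility edges in a flat band geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** An anomalous mobility edge (AME) is an energy that divides critical from localized states. Lu, Liu, Zhang, and Xu located a family of AMEs in a mosaic cross-stitch lattice and identified the two phases numerically. We determine both phases rigorously, for every mosaic period and for any periodic chain with one cosine bond per cell. On the critical side, for every irrational frequency and every phase, the spectrum is purely singular continuous and has Hausdorff dimension at most $1/2$. On the other side, under Diophantine conditions that cover the original model, the states are exponentially localized and the spectrum has positive length. The dimension of the spectrum therefore jumps from at most $1/2$ to $1$ across an AME. The critical results follow from an energy-dependent self-duality and a bound on level velocities that allows the effective coupling to vary with energy. At strong modulation we also prove that every critical and every localized window contains spectrum.

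## I. Introduction

Quasiperiodic chains can support critical states, which are neither extended nor localized and resemble the states at an Anderson transition [1]. In some models they fill whole energy windows, bounded by AMEs [2–5]. An AME is usually located by computing the Lyapunov exponent. A vanishing exponent, however, does not exclude slowly decaying bound states, and it gives no bound on any fractal dimension.

Flat band lattices are a natural source of such transitions [6,7]. Lu, Liu, Zhang, and Xu [8] studied a cross-stitch lattice with an antisymmetric mosaic potential of period $\kappa$. They reduced it to an energy-dependent generalized Aubry–André (AA) equation and obtained $4(\kappa-1)$ AMEs from the transition criterion of that model. The nature of the states on each side was inferred from finite-size numerics.

Two lines of rigorous work come closest to this problem. Wang and Zhou [9] proved that the AMEs of the period-two model of Ref. [3] separate pure point spectrum from singular continuous spectrum of zero length. Their theorem holds for Diophantine frequencies and almost every phase, and it gives no dimension bound. Becker, Jitomirskaya, and Krasovsky proved that the spectrum has dimension at most $1/2$ for the critical AA model and isotropic graphene [10], and for the zero-measure regime of the extended Harper model [11]. Those operators have fixed couplings and no mobility edge. A bound at fixed coupling does not carry over to a model with AMEs, where each energy belongs to a different effective operator.

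Here we prove the bound $1/2$ in the presence of AMEs, for all irrational frequencies, and we exclude eigenvalues in the critical windows for all phases. We also show that the localized spectrum has dimension one. To our knowledge, a jump of dimension at a quasiperiodic mobility edge has not been proved before.

Several ingredients come from earlier work. Cutting the chain at weak bonds and controlling the motion of block levels is the strategy of Refs. [10,11]. Excluding eigenvalues through a dual Wronskian goes back to Refs. [12–14]. The Lyapunov exponent and the localization proof use established methods [15–18]; for a uniform background the exponent appears in Ref. [5]. The new steps are the operator form of the self-duality, its use at every phase, and the estimate that sums over levels with different effective couplings.

Section II defines the model. Section III states the results and explains the critical phase. Section IV gives observable consequences, and Sec. V concludes. The longer derivations are in the Appendices.

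## II. Model

The cross-stitch lattice of Ref. [8] has two amplitudes $\psi_n=(a_n,b_n)^{\rm T}$ per unit cell, obeying

$$E\psi_n=-t\sigma_x\psi_n-\hat J\psi_{n-1}-\hat J^\dagger\psi_{n+1}+V_n\sigma_z\psi_n,\qquad \hat J=\begin{pmatrix}1&-1\\1&-1\end{pmatrix}.\tag{1}$$

The potential is $V_n=\Delta_1\cos(2\pi\beta n+\pi y)$ when $\kappa$ divides $n$, and $V_n=\Delta_2$ otherwise. We have added a phase $y$; Ref. [8] takes $y=0$ and $\beta=(\sqrt5-1)/2$. We assume $\Delta_1>0$ and $\Delta_2\neq0$, since for $\Delta_2=0$ and $\kappa\ge2$ the lattice falls into finite pieces.

In the variables $p_n,f_n=(a_n\pm b_n)/\sqrt2$, Eq. (1) reads

$$(E+t)p_n=-2f_{n-1}+V_nf_n,\qquad (E-t)f_n=-2p_{n+1}+V_np_n.\tag{2}$$

This is a nearest-neighbor chain made of identical cells $f_{\kappa(s-1)},p_{\kappa(s-1)+1},\dots,p_{\kappa s}$, each with $2\kappa$ sites. The last site of cell $s$ is joined to the first site of cell $s+1$ by the bond

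$$v_s=\Delta_1\cos\pi(y+s\alpha),\qquad \alpha=2\kappa\beta.\tag{3}$$

We treat all chains $H_y$ of this form with $\alpha$ irrational. The cell Hamiltonian $h$ may be any real symmetric tridiagonal $m\times m$ matrix, $m\ge2$, whose hoppings have product $\tau\ne0$. As for any such ergodic chain, the spectrum $\Sigma$ is independent of $y$. It is the support of the density of states, which has no atoms.

Put $z=e^{2\pi iy}$, $\omega=e^{2\pi i\alpha}$ and $c_s=1+z\omega^s$. A gauge transformation that is constant on each cell turns $v_s$ into $\Delta_1c_s/2$. On $\ell^2(\mathbb Z)$, with basis $e_s$, define

$$Se_s=e_{s+1},\qquad Te_s=z\omega^se_{s+1},\qquad A=S+T,\qquad TS=\omega ST.\tag{4}$$

Let $P=\det(E-h)$. Let $P_1$, $P_m$ and $Q$ be the same determinant with the first site, the last site, and both end sites removed. They satisfy $P_1P_m-\tau^2=PQ$. If $(E-h)u=x_1|1\rangle+x_m|m\rangle$, Cramer's rule gives

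$$P_mu_1-\tau u_m=Qx_1,\qquad P_1u_m-\tau u_1=Qx_m,\qquad Pu_m=\tau x_1+P_mx_m.\tag{5}$$

These identities also hold at $P=0$, because $u_1$ and $x_1$ determine $u$ and $x_m$ as polynomials in $E$.

Let $\chi_s$ and $\phi_s$ be the first and last amplitudes in cell $s$ of a solution of $H_y\psi=E\psi$. Then $x_1=\Delta_1(A\phi)_s/2$ and $x_m=\Delta_1(A^\dagger\chi)_s/2$. The first two identities become

$$D\phi=a\chi,\qquad D^\dagger\chi=d\phi,\qquad D=1+rA,\tag{6}$$

where $a=P_m/\tau$, $d=P_1/\tau$ and

$$r(E)=\frac{\Delta_1Q(E)}{2\tau}.\tag{7}$$

Equation (6) is the Harper equation of a honeycomb lattice [19] with bond strengths $(1,r,r)$. The third identity gives a scalar equation, which generalizes the reduced chain of Ref. [8]:

$$\mathcal L_r\phi=\varepsilon\phi,\qquad \mathcal L_r=A+A^\dagger+rA^\dagger A,\qquad \varepsilon=\frac{2P}{\Delta_1\tau}.\tag{8}$$

Note that $D^\dagger D=1+r\mathcal L_r$ and $ad=1+r\varepsilon$. We write $\gamma(E)$ for the Lyapunov exponent per cell of Eq. (8).

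## III. Localization features

Define the critical and localized regions

$$\mathcal R_c=\{E:|r(E)|<1\},\qquad \mathcal R_l=\{E:|r(E)|>1\}.$$

Let $\|x\|_{\mathbb T}$ be the distance from $x$ to the nearest integer. In the localized region we need the Diophantine conditions

$$\|s\alpha\|_{\mathbb T}\ge c|s|^{-\nu},\qquad \|2y+s\alpha\|_{\mathbb T}\ge c|s|^{-\nu}\qquad(s\ne0)\tag{9}$$

for some $c,\nu>0$. If the first holds, the second holds for $y=0$ and for almost every $y$. In particular, both hold for the parameters of Ref. [8].

**Theorem.** *Let $h$ be any cell as above, and let $\alpha$ be irrational.*

*(i) For $E\in\Sigma$, $\gamma(E)=\max\{0,\ln|r(E)|\}$.*

*(ii) The set $\Sigma\cap\mathcal R_c$ has Hausdorff dimension at most $1/2$. For every $y$, the operator $H_y$ has no eigenvalue in $\mathcal R_c$, so its spectrum there is purely singular continuous.*

*(iii) Under conditions (9), the spectrum in $\mathcal R_l$ is pure point, with exponentially decaying eigenfunctions. The density of states is absolutely continuous on $\mathcal R_l$. Hence any open interval in $\mathcal R_l$ that meets $\Sigma$ contains spectrum of positive length.*

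*(iv) If $m\ge3$ and $\Delta_1$ is large enough, the equation $|r(E)|=1$ has $2(m-2)$ real solutions. They divide the energy axis into alternately localized and critical intervals, and each interval contains spectrum.*

For the cross-stitch lattice put $A_1=E^2-t^2-4-\Delta_2^2$. Expanding the inner determinant $Q=Q_\kappa$ gives

$$Q_1=1,\qquad Q_2=A_1+4,\qquad Q_{\kappa+1}=A_1Q_\kappa-4\Delta_2^2Q_{\kappa-1}.$$

Also $\tau=(-2)^\kappa\Delta_2^{\kappa-1}$. In terms of Chebyshev polynomials of the second kind,

$$|r(E)|=\frac{\Delta_1}{4}\left|U_{\kappa-1}\!\left(\frac{A_1}{4\Delta_2}\right)+\frac{2}{\Delta_2}U_{\kappa-2}\!\left(\frac{A_1}{4\Delta_2}\right)\right|.\tag{10}$$

For $\kappa=2$ and $\kappa=3$, the condition $|r|=1$ gives, respectively,

$$E_c^2=t^2+\Delta_2^2\pm\frac{8\Delta_2}{\Delta_1},\qquad E_c^2=2+t^2+\Delta_2^2\pm\sqrt{4+4\Delta_2^2\pm\frac{16\Delta_2^2}{\Delta_1}}.$$

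These are the AMEs found in Ref. [8]. With $m=2\kappa$, part (iv) proves the count $4(\kappa-1)$ and the survival of the critical spectrum at arbitrarily strong modulation.

We now prove part (ii). Parts (i) and (iii) are proved in Appendix B, and part (iv) in Appendix C.

**Self-duality.** For $|r|<1$ define the unitary operators

$$B=\frac{r+S}{1+rS},\qquad Y=TB,\qquad YS=\omega SY.\tag{11}$$

Multiplication by $B$ reflects the zero of $1+rS$ across the unit circle. Reference [11] uses such a reflection, followed by Aubry duality, to expose a hidden zero in the extended Harper model. Here direct multiplication gives

$$DB=S+r(1+Y).\tag{12}$$

Since $D^\dagger D=1+r\mathcal L_r$, it follows (at $r=0$ by continuity) that

$$B^\dagger\mathcal L_rB=\tilde A+\tilde A^\dagger+r\tilde A^\dagger\tilde A,\qquad \tilde A=S^\dagger(1+Y).\tag{13}$$

Originally $A=S(1+W)$, with $W=S^\dagger T$ diagonal. Thus $\mathcal L_r$ keeps its form under $(S,W)\to(S^\dagger,Y)$.

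The condition $|r|<1$ makes $B$ a power series in $S$, so $Y$ moves every site strictly to the right. Let $\mathcal H_+$ be the span of the $e_s$ with $s\ge0$. Both $B$ and $T$ map $\mathcal H_+$ into itself with codimension one, so $Y\mathcal H_+$ has codimension two.

For $k\ge0$ we have $Y^k\mathcal H_+\subset S^k\mathcal H_+$ and $Y^{-k}\mathcal H_+\supset S^{-k}\mathcal H_+$. Therefore $\ell^2(\mathbb Z)$ is the orthogonal sum of the planes $Y^k(\mathcal H_+\ominus Y\mathcal H_+)$, $k\in\mathbb Z$. We may thus identify it with the square-integrable $\mathbb C^2$-valued functions on the circle $|x|=1$, with $Y$ acting as multiplication by $x$. The commutation relation (11) then forces

$$(Sg)(x)=u(x)g(\bar\omega x),$$

where $u(x)$ is a measurable unitary $2\times2$ matrix.

**Absence of eigenvalues.** Suppose that $H_y$ has an eigenvector with $|r(E)|<1$.

If $\phi=0$, Eq. (6) gives $\chi_s=-r\bar c_s\chi_{s+1}$. The mean of $\ln|1+x|$ on the circle is zero, so a product of $k$ consecutive $|c_s|$ is at most $e^{o(k)}$. Iterating gives $\chi=0$, and then $\psi=0$.

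Hence $g=B^\dagger\phi$ is nonzero. By Eq. (13) it satisfies, for almost every $x$,

$$(1+\bar x)u(x)g(\bar\omega x)+(1+\omega x)u(\omega x)^\dagger g(\omega x)=\left(\varepsilon-r|1+x|^2\right)g(x).\tag{14}$$

Define the matrix $\Omega(x)=(1+\bar x)u(x)g(\bar\omega x)g(x)^\dagger$, and put $\mathcal W=\Omega-\Omega^\dagger$. Multiply Eq. (14) on the right by $g(x)^\dagger$ and subtract the adjoint. This gives

$$\mathcal W(x)=u(\omega x)^\dagger\,\mathcal W(\omega x)\,u(\omega x).$$

By ergodicity, $\|\mathcal W(x)\|$ equals a constant $C_0$. The definition of $\Omega$ implies

$$\frac{C_0}{|1+x|}\le2\,|g(\bar\omega x)|\,|g(x)|.$$

The right side is integrable and $1/|1+x|$ is not, so $C_0=0$.

Thus $\Omega$ is Hermitian, and the space $\mathcal F(x)=\mathrm{span}\{g(x),u(x)g(\bar\omega x)\}$ has dimension at most one. Equation (14) shows that $u(\omega x)^\dagger\mathcal F(\omega x)=\mathcal F(x)$. The functions with values in $\mathcal F(x)$ therefore form a nonzero proper closed subspace, invariant under $S^{\pm1}$ and $Y^{\pm1}$.

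This subspace is also invariant under $T=YB^\dagger$ and its inverse, and hence under $W^{\pm1}$. The eigenvalues $z\omega^s$ of $W$ are distinct, so the subspace contains some $e_s$. Applying $S^{\pm1}$ shows that it contains every $e_s$, a contradiction. No condition on $y$ has been used.

**Dimension of the critical spectrum.** Appendix A uses Eq. (12) to prove the following.

**Proposition.** *Let $\Lambda\subset\mathcal R_c$ be a compact interval. For every sufficiently large continued-fraction denominator $q$ of $\alpha$, the set $\Sigma\cap\Lambda$ is covered by at most $2mq$ intervals of total length at most $C_\Lambda\ln q/q$.*

For $1/2<\sigma<1$, Hölder's inequality bounds the sum of the $\sigma$-th powers of the lengths by

$$(2mq)^{1-\sigma}\left(C_\Lambda\ln q/q\right)^\sigma,$$

which tends to zero. Hence $\Sigma\cap\Lambda$ has dimension at most $1/2$. The region $\mathcal R_c$ is a countable union of such intervals, so the same bound holds for $\Sigma\cap\mathcal R_c$. This set has zero length and carries no absolutely continuous spectrum, which completes part (ii).

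## IV. Experimental realization

Reference [8] proposes an electrical circuit whose admittance spectrum reproduces Eq. (1). The theorem gives a signature of the AMEs that needs only this spectrum. The statements below concern the infinite chain.

Divide the energy axis into bins of width $\eta$, and let $\mathcal N(\eta)$ count the bins that meet $\Sigma\cap\Lambda$. For the golden-mean $\beta$, the frequency $\alpha$ is a quadratic irrational, so ratios of successive denominators $q$ are bounded. In a critical window, the Proposition gives $\mathcal N\le C[q+\ln q/(q\eta)]$, and we may choose $q^2$ of order $\ln(1/\eta)/\eta$. In a localized window whose interior meets $\Sigma$, part (iii) applies. For small $\eta$ we obtain

$$\mathcal N(\eta)\le C\sqrt{\frac{\ln(1/\eta)}{\eta}}\quad\text{(critical)},\qquad \mathcal N(\eta)\ge\frac c\eta\quad\text{(localized)}.\tag{15}$$

There is also a dynamical consequence. Let $\psi$ be a normalized state whose spectral measure $\mu$ is supported in a compact critical interval. Its return probability, averaged over a time $1/\eta$, is

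$$R(\eta)=\eta\int_0^\infty e^{-\eta t'}|\langle\psi,e^{-iH_yt'}\psi\rangle|^2dt'=\iint\frac{d\mu(E)\,d\mu(E')}{1+(E-E')^2/\eta^2}.$$

This tends to zero as $\eta\to0$, because $\mu$ has no atoms. Keeping only pairs of energies in the same bin gives $R\ge1/(2\mathcal N)$. A critical wave packet therefore decays, but no faster than the inverse square root of time, up to a logarithm.

## V. Summary

For the mosaic cross-stitch lattice, and for any periodic chain with one cosine bond per cell, the polynomial $r(E)$ controls the spectral type. Where $|r|<1$, the spectrum is purely singular continuous and has dimension at most $1/2$, for all irrational frequencies and all phases. Where $|r|>1$, Diophantine parameters give localized states and a spectrum of dimension one.

Our dimension bound concerns the spectrum. We have not proved a matching lower bound, nor computed the spatial exponents of the wave functions estimated in Ref. [8]. The finitely many points $|r|=1$, which may lie in gaps, are not classified.

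## Appendix A: Cover of the critical spectrum

Fix $\Lambda$, and let $r_0=\max_\Lambda|r|<1$. Constants $C$ do not depend on $q$ or $y$. Inner products are antilinear in the first entry.

**1. Cutting the chain.** This step follows the approach of Refs. [10,11]. Let $q=q_n$, and let $\theta_n$ be the signed distance of $q_n\alpha$ from the nearest integer. The numbers $\theta_n$ and $\theta_{n-1}$ have opposite signs, and $|\theta_n|<|\theta_{n-1}|<1/q$.

Consider the half-open interval between $\theta_n$ and $\theta_{n-1}$. Add $\theta_n$ to its points on the same side of zero as $\theta_{n-1}$, and add $\theta_{n-1}$ to the others. This maps the interval bijectively onto itself. Following the orbit of zero, we cut $H_{1/2}$ into blocks of $N\in\{q_{n-1},q_n\}$ cells. Each block is a copy of cells $1,\dots,N$ of some $H_y$ with $|y-1/2|\le1/q$.

For every such $y$ and $N$, we have $|c_0|,|c_N|\le4\pi/q$. The cut bonds thus have strength at most $\delta=2\pi\Delta_1/q$. Let $H_N^\pm(y)$ be the block with a potential $\pm\delta$ added on its two end sites. Then

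$$\bigoplus H_N^-\le H_{1/2}\le\bigoplus H_N^+.\tag{A1}$$

Let $E_i^\pm(y)$ be the ordered eigenvalues of $H_N^\pm(y)$, and put $J_{N,i}=[\min_yE_i^-,\max_yE_i^+]$. There are at most $2mq$ such intervals, and they cover $\Sigma$.

To see this, let $E$ be at distance at least $\epsilon>0$ from all of them. In each block take the eigenvectors of $H_N^+$ with $J_{N,i}$ below $E$, and those of $H_N^-$ with $J_{N,i}$ above $E$. The two spans intersect trivially because $H_N^-\le H_N^+$, so together they fill the block. By (A1), every finitely supported vector splits as $\psi=\psi_-+\psi_+$ with

$$\pm\langle\psi_\pm,(H_{1/2}-E)\psi_\pm\rangle\ge\epsilon\|\psi_\pm\|^2.$$

Therefore

$$\mathrm{Re}\langle\psi_+-\psi_-,(H_{1/2}-E)\psi\rangle\ge\epsilon\left(\|\psi_+\|^2+\|\psi_-\|^2\right).$$

This gives $\|(H_{1/2}-E)\psi\|\ge\epsilon\|\psi\|/2$, so $E\notin\Sigma$.

At fixed $y$, taking traces gives $\sum_i(E_i^+-E_i^-)=4\delta$. The eigenvalues are Lipschitz in $y$, so

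$$\sum_i|J_{N,i}\cap\Lambda|\le4\delta+\sum_\pm\int_{|y-1/2|\le1/q}\ \sum_{i:\,E_i^\pm\in\Lambda}|\partial_yE_i^\pm|\,dy.$$

The Proposition thus follows once we show that, for almost every $y$ in this range,

$$\sum_{i:\,E_i^\pm\in\Lambda}|\partial_yE_i^\pm|\le C\ln q.\tag{A2}$$

We discard the finitely many $y$ at which an internal bond vanishes, so that all levels are simple. We also discard levels with $r(E_i^\pm)=0$. This is allowed because a Lipschitz function has zero derivative almost everywhere on each level set.

**2. A continuity equation.** Extend a normalized block eigenvector by zero. By Eq. (5),

$$D\phi=a\chi-r\rho,\qquad D^\dagger\chi=d\phi-r\sigma.\tag{A3}$$

The only nonzero entries of the two source terms are

$$\rho_1=\pm\frac{2\delta}{\Delta_1}\chi_1,\quad \rho_{N+1}=-c_N\phi_N,\quad \sigma_0=-\bar c_0\chi_1,\quad \sigma_N=\pm\frac{2\delta}{\Delta_1}\phi_N.$$

Each has modulus at most $4\pi b/q$, where $b=|\chi_1|+|\phi_N|$.

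More generally, suppose (A3) holds with $D=\mu(Z)+\lambda X$, where $\lambda$ is real and $X,Z$ are unitaries with $ZX=\zeta XZ$. For a real function $f$ on the circle, put

$$f_\zeta(x)=f(\zeta x),\qquad j(f)=\mathrm{Im}\langle\chi,f(Z)\mu(Z)\phi\rangle.$$

Pair the first equation in (A3) with $f(Z)\chi$ and the second with $f_\zeta(Z)\phi$. Taking imaginary parts gives

$$j(f)+\lambda\,\mathrm{Im}\langle\chi,f(Z)X\phi\rangle=-r\,\mathrm{Im}\langle\chi,f(Z)\rho\rangle,$$

$$j(f_\zeta)+\lambda\,\mathrm{Im}\langle\chi,Xf_\zeta(Z)\phi\rangle=-r\,\mathrm{Im}\langle\sigma,f_\zeta(Z)\phi\rangle.$$

Since $f(Z)X=Xf_\zeta(Z)$, subtraction yields

$$j(f_\zeta-f)=r\,\mathrm{Im}\left[\langle\chi,f(Z)\rho\rangle-\langle\sigma,f_\zeta(Z)\phi\rangle\right].\tag{A4}$$

We use this twice. The splitting $D=(1+rS)+rT$ has $\zeta=\bar\omega$ and current

$$j_S(f)=\mathrm{Im}\langle\chi,f(S)(1+rS)\phi\rangle.$$

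The dual splitting (12) applies to $DB$, with $\phi,\sigma$ replaced by $B^\dagger\phi,B^\dagger\sigma$. It has $\zeta=\omega$ and current

$$j_Y(f)=r\,\mathrm{Im}\langle\chi,f(Y)(1+Y)B^\dagger\phi\rangle.$$

**3. The level velocity is a boundary term.** The Hellmann–Feynman formula gives

$$\partial_yE=-2\pi\Delta_1\mathcal I,\qquad \mathcal I=\mathrm{Im}\langle\chi,T\phi\rangle.\tag{A5}$$

The eigenvector can be chosen real in the gauge (3), so $\langle\chi,\phi\rangle$ and $\langle\chi,D\phi\rangle$ are real. It follows that

$$j_S(1)=-r\mathcal I,\qquad j_Y(1)=-\mathrm{Im}\langle\chi,(1+SB^\dagger)\phi\rangle.$$

Put $K_r(x)=\sum_{k\ne0}(-r)^{|k|}x^k$. From $SB^\dagger=(1+rS)/(1+rS^\dagger)$ we get

$$1+SB^\dagger=(1+rS)\left[2+K_r(S)\right].$$

Hence $j_Y(1)=-j_S(2+K_r)$, that is,

$$2r\mathcal I=j_Y(1)+j_S(K_r).\tag{A6}$$

Let $K_r^N$ be the part of the series with $0<|k|<N$; this also makes sense for $r=1$. Because $\chi$ and $\phi$ are supported in $[1,N]$, only the power $S^{1-N}$ contributes to $j_S(K_r-K_r^N)$. Thus

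$$|j_S(K_r-K_r^N)|\le|r|\,|\chi_1\phi_N|.$$

Next use the telescoping identity

$$(1+x)\left[1+K_1^N(x)\right]=(-x)^{1-N}-(-x)^N.$$

The operator $Y^NB^\dagger=Y^{N-1}T$ moves sites at least $N$ steps to the right and contributes nothing. The unitary $BY^{N-1}$ moves them at least $N-1$ steps, so it connects only $\chi_1$ with $\phi_N$. Hence

$$|j_Y(1+K_1^N)|\le|r|\,|\chi_1\phi_N|.$$

Define the real trigonometric polynomials

$$F(x)=\sum_{0<|k|<N}\frac{(-x)^k}{\omega^k-1},\qquad G(x)=\sum_{0<|k|<N}\frac{(-r)^{|k|}x^k}{\bar\omega^k-1}.$$

They satisfy $F_\omega-F=K_1^N$ and $G_{\bar\omega}-G=K_r^N$. Insert (A4) and the two bounds above into (A6), and divide by $r$:

$$|\mathcal I|\le b^2+\frac{Cb}{q}\left[\sum_\xi|\langle\xi,\chi\rangle|+\sum_{\xi'}|\langle\xi',\phi\rangle|\right].\tag{A7}$$

Here $\xi$ runs over $F(Y)e_s$ and $G(S)e_s$ with $s=1,N+1$. The vector $\xi'$ runs over $F_\omega(Y')e_s$ and $G_{\bar\omega}(S)e_s$ with $s=0,N$, where $Y'=BYB^\dagger=BT$.

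**4. Summing over levels with different couplings.** The eight vectors in (A7) depend on the level through $r(E_i)$, so Bessel's inequality does not apply directly. For a family $\xi(r)$, define the seminorm

$$\|\xi\|_*^2=\sum_i\ \sup_{|r|\le r_0}|\langle\xi(r),\chi^{(i)}\rangle|^2,$$

where $i$ labels the block eigenvectors. For $\xi'$ use $\phi^{(i)}$ instead. Any differentiable function obeys $\sup|f|^2\le|f(0)|^2+2\int|f||f'|$. Applying Bessel's inequality at each fixed $r$, together with the Cauchy–Schwarz inequality, gives

$$\|\xi\|_*^2\le\sup_r\|\xi\|^2+4\sup_r\|\xi\|\,\sup_r\|\partial_r\xi\|.\tag{A8}$$

For $0<|k|<q$ we have $\|k\alpha\|_{\mathbb T}\ge|\theta_{n-1}|>1/(2q)$, and so $|\omega^k-1|^{-1}\le Cq$. By the triangle inequality, the vectors built from $G$ have seminorm at most $Cq\sum_kr_0^{|k|}\le C'q$.

For $F(Y)e_s$, sort the indices $0<|k|<N$ into the groups

$$\mathcal G_l=\{k:\ 2^l\le2q\|k\alpha\|_{\mathbb T}<2^{l+1}\},\qquad 0\le l\le\log_2q.$$

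The points $k\alpha$ with $0\le k<q$ are more than $1/(2q)$ apart, so $|\mathcal G_l|\le C2^l$. Let $\xi_l$ be the part of $F(Y)e_s$ with $k\in\mathcal G_l$.

Since $Y$ is unitary and moves sites strictly to the right, the vectors $Y^ke_s$, $k\in\mathbb Z$, are orthonormal for each $s$. Therefore

$$\|\xi_l\|\le Cq\,2^{-l}|\mathcal G_l|^{1/2}\le Cq\,2^{-l/2}.\tag{A9}$$

Differentiating Eq. (11) gives

$$\partial_rY=Y\sum_{j\ge1}(-r)^{j-1}(S^{-j}-S^j)\equiv Y\sum_{j\ne0}w_jS^j.$$

The absence of a $j=0$ term is essential. Using $SY=\bar\omega YS$, we find for every integer $k$

$$\partial_rY^k=Y^k\sum_{j\ne0}w_j\frac{\bar\omega^{jk}-1}{\bar\omega^j-1}S^j.$$

For $0<|k|<q$ and $j\neq0$,

$$\frac{|\omega^{jk}-1|}{|\omega^j-1|\,|\omega^k-1|}\le C|j|q.$$

Indeed, if $|j|<q$, use $|\omega^{jk}-1|\le|j||\omega^k-1|$. If $|j|\ge q$, use $|\omega^{jk}-1|\le|k||\omega^j-1|$ and $|k|<|j|$.

Orthonormality of the vectors $Y^ke_{s+j}$ at each fixed $j$ now gives

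$$\|\partial_r\xi_l\|\le C\sum_{j\ne0}r_0^{|j|-1}|j|\,q\,|\mathcal G_l|^{1/2}\le Cq\,2^{l/2}.\tag{A10}$$

The powers of $2^l$ in (A9) and (A10) cancel in (A8), so $\|\xi_l\|_*\le Cq$. Summing over $l$ gives $\|F(Y)e_s\|_*\le Cq\ln q$. The same proof applies to $F_\omega(Y')e_s$, since $Y'$ has the same properties with $w_j$ replaced by $\bar\omega^jw_j$.

Finally, completeness of the block eigenvectors gives $\sum_ib_i^2\le4$. Summing (A7) with the Cauchy–Schwarz inequality yields $\sum_i|\mathcal I_i|\le C\ln q$. This proves (A2) and the Proposition.

## Appendix B: Lyapunov exponent and the localized region

**1. The exponent.** We follow Avila's method [15]. Apart from a scalar factor of zero logarithmic mean, the transfer matrix of Eq. (8) is

$$M(y)=\begin{pmatrix}\varepsilon-r(1+z)(1+z^{-1})&-(1+\bar\omega z)\\1+z^{-1}&0\end{pmatrix}.$$

Let $L(\eta)$ be the top Lyapunov exponent of $M(\cdot+i\eta)$. We use the following facts, valid for irrational $\alpha$ and possibly singular analytic cocycles.

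- The exponents are continuous in the cocycle, and $L(\eta)$ is convex and piecewise affine [16].
- If the two exponents differ and $L$ is affine near $\eta$, the cocycle at $\eta$ has a dominated splitting. The slope of $L$ there lies in $2\pi\mathbb Z$ [16].
- The Jacobi cocycle $M$ has a dominated splitting exactly when $\varepsilon\notin\mathrm{spec}\,\mathcal L_r$ [20].

Energies at which $H_y$ has a nonzero polynomially bounded solution are dense in $\Sigma$. If $a\ne0$, such a solution has $\phi\ne0$, and Shnol's theorem gives $\varepsilon\in\mathrm{spec}\,\mathcal L_r$. Since $\Sigma$ has no isolated points, continuity extends this to all $E\in\Sigma$.

As $\eta\to\pm\infty$, the matrix $z^{\pm1}M$ tends to a constant matrix of spectral radius $|r|$. Thus $L(\eta)-2\pi|\eta|\to\ln|r|$. By convexity, all slopes lie in $[-2\pi,2\pi]$ and $L(0)\ge\ln|r|$. Also $L(0)\ge0$, since $\ln|\det M|$ has mean zero.

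Suppose $E\in\Sigma$ and $L(0)>0$. The two exponents then differ near $\eta=0$, so the one-sided slopes at zero lie in $\{0,\pm2\pi\}$. They are unequal, because $M$ is not dominated. On at least one half-line, therefore, $L(\eta)=L(0)+2\pi|\eta|$. This gives $L(0)=\ln|r|$ and proves part (i).

**2. Localization.** We adapt the interpolation argument of Refs. [17,18]. Assume (9), and let $E\in\Sigma\cap\mathcal R_l$. By Shnol's theorem it suffices to show that every nonzero polynomially bounded solution decays exponentially.

View Eq. (6) as a chain of dimers $(\phi_s,\chi_{s+1})$. The hopping has modulus $|rc_s|$ inside a dimer and modulus $1$ between dimers.

Uniformly in $y$, a product of $l$ transfer matrices has norm at most $|r|^le^{o(l)}$, by part (i) and the uniform subadditive ergodic theorem [21]. This bounds the determinants of $\varepsilon-\mathcal L_r$ on $l$ consecutive sites. Eliminating the $\chi$ sites from a segment of the dimer chain produces $ad-D^\dagger D=r(\varepsilon-\mathcal L_r)$, with bounded changes in the two end entries. Hence the determinant of any segment of $l+O(1)$ dimers is at most

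$$|r|^{2l}e^{o(l)}.\tag{B1}$$

For $a=0$ the same bound follows directly from the three-term recursion.

Take a box of $k$ dimers centered at $j$, with $k$ odd. Its determinant depends on $a$ and $d$ only through $ad$, so reflection of the box shows that it is even in $y+j\alpha$. It is therefore a polynomial $\Pi(x_j)$ of degree $k$ in $x_j=\cos2\pi(y+j\alpha)$. The leading coefficient comes from $\prod_sr^2|c_s|^2$ and has modulus $2^k|r|^{2k}$.

For large $n>0$, put $k_1=2\lfloor n/5\rfloor$ and $k=3k_1-1$. Use the $k+1$ centers in

$$I_1=[-k_1,-1],\qquad I_2=[n-k_1,\,n+k_1-1].$$

Distinct centers satisfy $0<|j\pm l|\le3n$. Lagrange interpolation gives

$$2^k|r|^{2k}\le\sum_j\frac{|\Pi(x_j)|}{\prod_{l\ne j}|x_j-x_l|},\tag{B2}$$

where

$$|x_j-x_l|=\tfrac12\,|2\sin\pi(j-l)\alpha|\;|2\sin\pi(2y+(j+l)\alpha)|.$$

By (9), each sine is at least $k^{-C}$ in modulus. Truncated at that level, $\ln|2\sin\pi x|$ has variation $O(\ln k)$ and mean $o(1)$. For Diophantine $\alpha$, any $k'$ consecutive orbit points have discrepancy $O(k'^{-c})$. Koksma's inequality [22], applied to each run of consecutive indices, gives

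$$\prod_{l\ne j}|x_j-x_l|\ge2^{-k}e^{-o(k)}.$$

By (B2), one of the boxes therefore has $|\Pi(x_j)|\ge|r|^{2k}e^{-o(k)}$.

In that box, Cramer's rule expresses the Green function from a site to an end $l$ dimers away. It equals the product of the intervening hoppings, times the determinant of the remaining segment, divided by $\Pi(x_j)$. By (B1), it is at most $|r|^{-l}e^{o(k)}$.

Fix a dimer on which the solution is nonzero. If the box were centered in $I_1$, this dimer would lie at least $k_1/2-O(1)$ from both ends. Its amplitude would then be exponentially small in $n$, which is impossible for large $n$. So the box is centered in $I_2$, and the solution at dimer $n$ is $O(e^{-cn})$. Negative $n$ is treated in the same way. The remaining amplitudes in cell $s$ are bounded by $C(|\chi_s|+|\phi_{s-1}|)$, so the whole solution decays exponentially.

**3. Positive length.** Consider an eigenvector with $E\in\mathcal R_l$ and $ad\ne0$, at a phase satisfying (9). The functions $\hat\phi(x)=\sum_s\phi_sx^s$ and $\hat\chi(x)=\sum_s\chi_sx^s$ are analytic near $|x|=1$, and neither vanishes identically.

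Equation (A4) holds for $j_S$ with $\rho=\sigma=0$. It shows that $\mathrm{Im}\big[(1+rx)\hat\phi\,\overline{\hat\chi}\,\big]$ is constant on the circle. The constant is $j_S(1)=-r\mathcal I$.

Suppose $\mathcal I=0$. Then $(1+rx)\hat\phi/\hat\chi$ is real. The first equation in (6) reads

$$(1+rx)\hat\phi(x)+rzx\,\hat\phi(\omega x)=a\hat\chi(x),$$

so $zx\hat\phi(\omega x)/[(1+rx)\hat\phi(x)]$ is real as well. The function $\Gamma=\hat\phi/\overline{\hat\phi}$ extends continuously across the zeros of $\hat\phi$, and it satisfies

$$\frac{\Gamma(\omega x)}{\Gamma(x)}=\bar z^2\,\frac{1+\bar x/r}{1+x/r}.$$

Since $|r|>1$, the last fraction has a continuous logarithm with mean zero. Averaging logarithms gives $\bar z^2=\omega^k$, where $k$ is the winding number of $\Gamma$. Thus $\mathcal I\ne0$ for all such eigenvectors, except at countably many phases.

Two normalized eigenvectors at phases $y$ and $y'$ obey

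$$(E-E')\langle\psi,\psi'\rangle=\langle\psi,(H_y-H_{y'})\psi'\rangle.$$

Suppose both pairs $(y,\psi)$ and $(y',\psi')$ lie in a small enough neighborhood of a pair with $\mathcal I\ne0$. By (A5), $|E-E'|\ge c|y-y'|$ there. Since $\ell^2$ is separable, countably many such neighborhoods cover all pairs with $\mathcal I\ne0$. In each of them, $y$ is a Lipschitz function of $E$.

Now let $\mathcal Z\subset\mathcal R_l$ be a Borel set of zero length that avoids the finitely many zeros of $ad$. By the above, almost no $H_y$ has an eigenvalue in $\mathcal Z$. The spectrum in $\mathcal R_l$ is pure point for almost every $y$, so the density of states gives $\mathcal Z$ zero weight. It has no atoms, and is therefore absolutely continuous on $\mathcal R_l$. Its support is $\Sigma$, which completes part (iii).

## Appendix C: Number of AMEs at strong modulation

The polynomial $Q$ has $m-2$ simple real zeros, the eigenvalues of the cell without its end sites. For large $\Delta_1$, the region $\mathcal R_c$ consists of one short window around each zero $E_0$. We work in the real gauge (3) and use $\mathrm{dist}(E,\Sigma)\le\|(H_y-E)\psi\|/\|\psi\|$, which holds for any $y$.

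**1. Critical windows.** Let $u$ be the normalized inner eigenvector at $E_0$, so that

$$(h-E_0)u=\mu_1|1\rangle+\mu_2|m\rangle.$$

The residue of the inner end-to-end Green function gives $\mu_1\mu_2=\tau/Q'(E_0)$. By Eq. (7), the window extends on each side of $E_0$ to a distance

$$\frac{2|\mu_1\mu_2|}{\Delta_1}+O(\Delta_1^{-2}).\tag{C1}$$

Choose $y$ so that $|v_0|=|v_1|=\Delta_1\cos(\pi\|\alpha\|_{\mathbb T}/2)$. By irrationality, $v_{-1}$ and $v_2$ are also of order $\Delta_1$.

Place $u$ in cell 1. Add the amplitude $-\mu_1/v_0$ on the last site of cell 0 and $-\mu_2/v_1$ on the first site of cell 2. The residual $(H_y-E_0)\psi$ is now $O(\Delta_1^{-1})$ and lies in cells 0 and 2.

Remove its inner components orthogonal to $u$ by inner corrections of order $\Delta_1^{-1}$. Then remove its components on end sites by corrections of order $\Delta_1^{-2}$ across the strong bonds. With $u^{(s)}$ the copy of $u$ in cell $s$, what remains is

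$$-\mu_1\mu_2\left(\frac{u^{(0)}}{v_0}+\frac{u^{(2)}}{v_1}\right)+O(\Delta_1^{-2}).$$

Hence

$$\mathrm{dist}(E_0,\Sigma)\le\frac{\sqrt2\,|\mu_1\mu_2|}{\Delta_1\cos(\pi\|\alpha\|_{\mathbb T}/2)}+O(\Delta_1^{-2}).$$

Since $\|\alpha\|_{\mathbb T}<1/2$, this is smaller than (C1) for large $\Delta_1$. Every critical window thus contains spectrum.

**2. Localized intervals.** At a zero of $Q$ we have $P_1P_m=\tau^2>0$. On either side of it we can therefore fix an energy $E'$, independent of $\Delta_1$, with $Q\ne0$ and $P_1P_m>0$.

Consider cells 0 and 1 with their two outermost sites removed. The characteristic polynomial of this cluster is $P_1P_m-v_0^2Q^2$. For large $\Delta_1$, choose $y$ near $1/2$ so that it vanishes at $E'$. Then $v_{\pm1}$ are of order $\Delta_1$.

The cluster eigenvector leaves a bounded residual on the two removed sites. Amplitudes of order $\Delta_1^{-1}$ across the bonds $v_{\pm1}$ cancel it, so $\mathrm{dist}(E',\Sigma)=O(\Delta_1^{-1})$. The critical windows shrink onto the zeros of $Q$ while the energies $E'$ stay fixed. Every localized interval therefore contains spectrum, which proves part (iv).
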